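\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\ind{\mathbf 1}\def\w{\omega}\def\eps{\varepsilon}\def\M{\mathsf M}
\def\Cov{\operatorname{Cov}}\def\Var{\operatorname{Var}}
\def\lzb{\llbracket}\def\rzb{\rrbracket}

\begin{document}
\title{Sharp coalescence asymptotics for the exponential corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the constants in both tails of the coalescence time of two semi-infinite geodesics in the corner growth model with i.i.d.\ exponential weights. Let $r$ be the distance between the starting points in KPZ units. As $r\to0$, the probability of slow coalescence is asymptotic to $\frac{16}{9}\M r$, where $\M\approx0.5105$ is the second moment of the stationary KPZ scaling function. This holds all the way down to neighboring starting points. As $r\to\infty$, the probability of fast coalescence is $\exp\{-(\frac2{27}+o(1))r^3\}$ throughout the moderate deviation range. The first result comes from an exact covariance formula for the law of the coalescence time on the lattice, and the second from a multi-point exponential tilt of the stationary model.
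\end{abstract}

\tableofcontents

\section{Introduction}

Optimal paths in planar random growth models tend to merge. The semi-infinite geodesics with a given direction typically form a single tree, and the length of its branches is a basic geometric feature of the model. For the corner growth model (CGM) with exponential weights, this tree was constructed by Ferrari and Pimentel \cite{FP} and Coupier \cite{Cou}. Kardar--Parisi--Zhang (KPZ) scaling predicts that two geodesics started at distance $k$ travel a distance of order $k^{3/2}$ before they coalesce.

Pimentel \cite{Pim} proved a lower bound with this exponent by relating coalescence to exit points of the stationary model. Basu, Sarkar and Sly \cite{BSS} then used integrable probability to show that the geodesics stay apart up to distance $N$ with probability of order $kN^{-2/3}$. L.~Zhang \cite{LZ} did the same for finite geodesics. Sepp\"al\"ainen and Shen \cite{SS} treated both tails through the stationary model. For slow coalescence they recovered the order $kN^{-2/3}$ up to a logarithm. For fast coalescence they placed the probability between $e^{-C_1k^3/N^2}$ and $e^{-C_2k^3/N^2}$. In all these bounds the constants are unspecified and do not match.

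More precise information has recently been obtained in the continuum. Rassoul-Agha, Shen, Zhang and Zheng related coalescence to covariances in the O'Connell--Yor polymer by Gaussian integration by parts (see the account in \cite{RZ}). Gu, Quastel and Xian \cite{GQX} proved such an identity for \emph{point-to-line} geodesics in the directed landscape. They derived the constants in both tails from the Airy$_1$ covariance, whose decay was found in \cite{BBF}. R.~Zhang \cite{RZ} also obtained the point-to-line identity and treated \emph{semi-infinite} landscape geodesics. For these, the law of the coalescence time is a derivative of a variance in the strength of the boundary data, and its tail is asymptotic to $\lambda_1rT^{-2/3}$. The constant $\lambda_1$ is characterized there as an expected number of exit points but is not evaluated. To our knowledge, neither tail constant was known for semi-infinite geodesics, on the lattice or in the landscape.

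\emph{The purpose of this paper is to compute both constants, directly in the lattice model and uniformly in the initial distance.} The contributions are as follows.
\begin{enumerate}
\item[(i)] An asymptotic equivalent for the probability of slow coalescence, for all $1\le k\ll N^{2/3}$ (Theorem \ref{t:slow}).
\item[(ii)] The exact exponential rate of fast coalescence, for all $N^{2/3}\ll k\ll N$ (Theorem \ref{t:fast}).
\item[(iii)] An exact formula for the law of the coalescence time (Theorem \ref{t:id}). It also removes the logarithm in \cite{SS} without integrable probability (Remark \ref{r:log}).
\end{enumerate}

Several ideas are borrowed. That integration by parts can detect coalescence is the theme of \cite{GQX,RZ}. Our formula is a different one, and comes from a vector field on the exponential weights that was suggested by the intersection pairing of paths in planar networks \cite{GK}. The link between variances and exit points goes back to \cite{PS,BCS}. The tilt behind (ii) extends an identity of Rains \cite{Rai} by the method of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. The profiles used in that proof follow the tangent-line picture of upper tails in \cite{GH,DDV}.

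\subsubsection*{Organization of the paper}
Section \ref{s:main} states the results and Section \ref{s:prelim} lists the known facts that we use. Section \ref{s:cov} develops the covariance estimates for slow coalescence, and Section \ref{s:md} the moderate deviation estimates for fast coalescence. Section \ref{s:proofs} completes the proofs. Three auxiliary lemmas are in the appendix.

\subsubsection*{Notation and conventions}
Points of $\Z^2$ are ordered coordinatewise, $|x|=|x_1|+|x_2|$, and $\lzb x,y\rzb=\{w\in\Z^2:x\le w\le y\}$. Row $n$ is $\Z\times\{n\}$. The shifts of the weights are $(\theta_x\w)_y=\w_{x+y}$. Exp$(\alpha)$ is the exponential law with rate $\alpha$, and $\|\cdot\|_p$ is the $L^p(\P)$ norm. We write $a\sim b$ when $a/b\to1$. The constants $C,c$ may depend on the direction parameter $\rho$ and may change from line to line.

\section{Main results}\label{s:main}

\subsection{Geodesics in the corner growth model}
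Let $\{\w_x\}_{x\in\Z^2}$ be i.i.d.\ Exp$(1)$. For $x\le y$, let $G_{x,y}$ be the largest total weight of an up-right path from $x$ to $y$, endpoints included. The maximizing path is the \emph{geodesic}. An infinite path is a geodesic if all its finite segments are. Fix $\rho\in(0,1)$ and put
\[
\mu=1-\rho,\qquad \chi=\rho\mu,\qquad \xi=(\mu^2,\rho^2),\qquad v_N=(\lfloor \mu^2N\rfloor,\lfloor\rho^2N\rfloor),\qquad \ell(x)=\rho^2x_1-\mu^2x_2 .
\]
The function $\ell$ vanishes on $\xi$ and measures transversal displacement.

Almost surely each $x$ is the starting point of a unique semi-infinite geodesic $\gamma^x$ with direction $\xi$. Any two of them, $\gamma^x$ and $\gamma^y$, agree from their first common vertex $z(x,y)$ on. The \emph{Busemann function}
\[
B_{x,y}=\lim_{N\to\infty}(G_{x,v_N}-G_{y,v_N})
\]
exists almost surely. See \cite{FP,Cou,Sep}.

\subsection{Coalescence asymptotics}
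Let $\mathsf v(\tau)$ be the variance of the Baik--Rains distribution $F_\tau$, normalized as in \cite{BFP}. The probability density $\frac14\mathsf v''$ is the stationary KPZ scaling function. Its second moment
\[
\M=\tfrac14\int_\R\tau^2\,\mathsf v''(\tau)\,d\tau
\]
is numerically $0.5105\ldots$ \cite{PS}. As in \cite{SS}, we start the geodesics at $ke_1$ and $ke_2$. Their distance in KPZ units is
\[
r=\frac{\ell(ke_1-ke_2)}{2\chi^{4/3}N^{2/3}}=\frac{(\rho^2+\mu^2)\,k}{2\chi^{4/3}N^{2/3}} .
\]

\begin{theorem}\label{t:slow}
Let $k=k_N\ge1$ be integers such that $r\to0$ as $N\to\infty$. Then
\[
\P\{z(ke_1,ke_2)\notin\lzb0,v_N\rzb\}\sim\tfrac{16}{9}\,\M\, r .
\]
\end{theorem}

\begin{theorem}\label{t:fast}
Let $k=k_N$ be integers such that $r\to\infty$ and $k/N\to0$ as $N\to\infty$. Then
\[
\log\P\{z(ke_1,ke_2)\in\lzb0,v_N\rzb\}\sim-\tfrac{2}{27}\,r^3 .
\]
\end{theorem}

Since the sequence $k_N$ is arbitrary, both statements are uniform. They replace the four constants in Theorems 2.2 and 2.3 of \cite{SS} by their asymptotic values. For $\rho=1/2$ the two probabilities are $(1.44\ldots+o(1))\,kN^{-2/3}$ and $\exp\{-(\frac8{27}+o(1))k^3/N^2\}$.

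For the exact formula we use weight as time. Write $\gamma=\gamma^0=(\gamma_j)_{j\ge0}$ and $t_j=\sum_{i<j}\w_{\gamma_i}$. Set
\[
\gamma(s)=\gamma_j\ \text{ for }t_j\le s<t_{j+1},\qquad X_s=\gamma(s)\cdot(e_1-e_2).
\]
The \emph{coalescence time} $T_a$ is the time $t_j$ at which $\gamma_j=z(0,a)$.

\begin{theorem}\label{t:id}
For every $a\in\Z^2$ with $a_1\ge1$ and $a_2\le0$, and every $s>0$,
\[
\int_0^s\P(T_a>t)\,dt=\E[T_a\wedge s]=-\Cov(B_{0,a},X_s).
\]
\end{theorem}

\begin{corollary}\label{c:tail}
Let $s\to\infty$, and let $a=a(s)$ satisfy $a_1\ge1$, $a_2\le0$ and $|a|=o(s^{2/3})$. Then
\[
\P(T_a>s)\sim\tfrac89\,\M\,\chi^{-4/3}\,\ell(a)\,s^{-2/3}.
\]
\end{corollary}

\begin{remark}
(a) In the units of \cite{RZ}, Theorem \ref{t:slow} corresponds to $\lambda_1=\frac{16}9\M\approx0.9076$. We do not carry out the passage to the landscape. The point-to-line constants of \cite{GQX} are different: $1.0134$ in place of $0.9076$, and $1/3$ in place of $2/27$.

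(b) Theorem \ref{t:fast} does not cover $k$ of order $N$, where we expect the rate to be no longer cubic.
\end{remark}

\section{Preliminaries on the corner growth model}\label{s:prelim}

\subsection{Busemann functions and the stationary model}
The next statement is in \cite[Section 4]{Sep}; see also \cite[Section 3.3]{SS}.

\begin{proposition}\label{p:buse}
The function $B$ is additive and translation covariant, and $\w_x=B_{x,x+e_1}\wedge B_{x,x+e_2}$. From $x$, the semi-infinite geodesic takes the step that attains this minimum. Along any down-right path the increments are independent, with $B_{x,x+e_1}$ distributed as {\rm Exp}$(\mu)$ and $B_{x,x+e_2}$ as {\rm Exp}$(\rho)$. The dual weights $\check\w_x=B_{x-e_1,x}\wedge B_{x-e_2,x}$, $x\in\Z^2_{>0}$, are i.i.d.\ {\rm Exp}$(1)$ and independent of the increments on the nonnegative axes.
\end{proposition}

Consequently $w\mapsto B_{0,w}$ on $\Z_{\ge0}^2$ is the \emph{stationary model} with parameter $\rho$. This is last-passage percolation from $0$ with the Busemann increments as weights on the axes and $\check\w$ in the bulk. We also have $t_j=B_{0,\gamma_j}$. The path $\gamma$ does not depend on $\w_0$, and the geodesic from $x$ to $v_N$ converges to $\gamma^x$ almost surely. Put
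\[
I=B_{0,e_1},\qquad J=B_{0,e_2},\qquad m_\lambda(w)=\frac{w_1}{1-\lambda}+\frac{w_2}{\lambda},\qquad m=m_\rho .
\]
Then $\E B_{0,w}=m(w)$, and for $p<\infty$,
\begin{equation}\label{e:B}
\|B_{0,w}-m(w)\|_p\le C_p|w|^{1/2},\qquad \Var B_{0,v_N}\le CN^{2/3}.
\end{equation}
The first bound holds because $B_{0,w}$ is a sum of two i.i.d.\ sums. The second is from \cite{BCS}.

\subsection{Exit points and duality}
For $w\in\Z_{>0}^2$, let $Z(w)$ be $i$ if the maximizing path of $B_{0,w}$ leaves the axes at $ie_1$, and $-i$ if it leaves at $ie_2$. Traced backward, this path always steps to the neighbor with the larger value of $B_{0,\cdot}$. After a shift by $-(\frac12,\frac12)$ it therefore crosses no semi-infinite geodesic. This gives the duality of \cite{FP,Pim} in the following form.

\begin{lemma}\label{l:dual}
Let $n>k\ge0$ and $j\ge1$. Then $Z(j,n)>k$ if and only if $\gamma^{ke_1}$ enters row $n$ in a column less than $j$. Similarly, $Z(j,n)\ge-k$ if and only if $\gamma^{ke_2}$ enters row $n$ in a column less than $j$.
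\end{lemma}

Let $(D_n,n)$ be the first vertex of $\gamma$ in row $n$, and let $\beta=\mu^2/\rho^2$. By Lemma \ref{l:dual}, the exit point bound of \cite{EJS} (see also \cite[Corollary 3.6]{SS}) reads
\begin{equation}\label{e:exit}
\P\{|D_n-\beta n|\ge tn^{2/3}\}\le Ce^{-ct^3},\qquad 0\le t\le n^{1/3}.
\end{equation}
If $D_n\ge j$, then $G_{0,(j,n)}\ge B_{0,je_1}$. The right side is a sum of $j$ i.i.d.\ variables with mean $1/\mu>1$. So Cram\'er's bound and a union bound over paths give $\P(D_n\ge j)\le Ce^{-cj}$ for $j\ge Cn$. Hence
\begin{equation}\label{e:mom}
\|D_n-\beta n\|_p\le C_pn^{2/3},\qquad n\ge1,\ p<\infty.
\end{equation}

\subsection{Inputs from integrable probability}\label{s:int}
Let $w=w(N)$ satisfy $w/N\to\xi$. If $\ell(w)/(2\chi^{4/3}N^{2/3})\to\tau$, then
\begin{equation}\label{e:BR}
\chi^{2/3}N^{-2/3}\Var B_{0,w}\to\mathsf v(\tau).
\end{equation}
Indeed, $(\chi/N)^{1/3}(B_{0,w}-m(w))$ converges in law to $F_\tau$ \cite{FS,BFP}, and its moments are bounded \cite{EGO}. Moving $w$ by $o(N^{2/3})$ has no effect, by \eqref{e:B}.

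Let $g(w)=(\sqrt{w_1}+\sqrt{w_2})^2=\min_\lambda m_\lambda(w)$. By \cite{Joh,BBP}, $(\chi/N)^{1/3}(G_{0,w}-g(w))$ converges in law to the Tracy--Widom distribution $F_{\rm GUE}$. Its upper tail satisfies $\log(1-F_{\rm GUE}(t))\sim-\frac43t^{3/2}$. By \cite{LR},
\begin{equation}\label{e:LR}
\P\{G_{0,w}\le g(w)-tN^{1/3}\}\le Ce^{-ct^3},\qquad t\ge0.
\end{equation}

\section{Covariance estimates}\label{s:cov}

\subsection{Integration by parts}
For an up-right path, let $\sigma_j=1$ if its $j$th step is $e_1$ and $\sigma_j=-1$ otherwise. Let $N_s$ be the largest number of vertices in an up-right path from $0$ with weight at most $s$. A union bound gives
\begin{equation}\label{e:Ns}
\P(N_s\ge j)\le(2s)^j/j!\,.
\end{equation}

\begin{lemma}\label{l:ibp}
Let $a_1\ge1$, $a_2\le0$ and $s>0$. Let $\varphi\in C^1(\R)$ be bounded with bounded derivative. Then, with $\sigma_1$ taken along $\gamma$,
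\[
\E[\varphi'(B_{0,a})(s-T_a)^+]=\E[\varphi(B_{0,a})X_s]-s\,\E[\sigma_1\varphi(B_{0,a}-\w_0)].
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a vector field.} Take $u=v_N$ with $N$ large, and let $d=|u|$. View the weights in $\lzb a_2e_2,u\rzb$ as a point of a finite-dimensional orthant. For a path $\pi=(\pi_0,\dots,\pi_d)$ from $0$ to $u$, let $\mathcal C_\pi$ be the open polyhedral cone on which $\pi$ is the unique geodesic. With $t_j$ and $\sigma_j$ computed along $\pi$, define
\[
\Theta_0=0,\qquad \Theta_j=\sigma_j(s-t_j)^+\quad(1\le j\le d),\qquad V^\pi_{\pi_j}=\Theta_{j+1}-\Theta_j\quad(0\le j<d).
\]
All other components of $V^\pi$ are zero. This vector field is bounded and Lipschitz. The weight $\w_{\pi_j}$ enters $t_{j+1}$ but not $t_j$, so
\[
\sum_wV^\pi_w=\Theta_d,\qquad \operatorname{div}V^\pi=-\sum_{j=1}^d\sigma_j\ind\{t_j<s\}\quad\text{a.e.}
\]
Let $\Phi=\varphi(G_{0,u}-G_{a,u})$. We apply the divergence theorem to $e^{-\sum_w\w_w}\,\Phi V^\pi$ on each $\mathcal C_\pi$ and add the results.

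\emph{Step 2: interior faces cancel.} Three distinct $0$--$1$ vectors are affinely independent. Hence at almost every point of an interior face exactly two paths $\pi,\pi'$ are optimal. They differ on a single interval of indices $i<h<j$, since otherwise switching on one interval would give a third optimal path. Their first steps on this interval are opposite, as are their last steps, and their weights tie. That is,
\[
\sigma'_{i+1}=-\sigma_{i+1},\qquad\sigma'_j=-\sigma_j,\qquad t'_{i+1}=t_{i+1},\qquad t'_j=t_j .
\]
The face is normal to $\nu=\ind_\pi-\ind_{\pi'}$, and
\[
V^\pi\cdot\nu=\Theta_j-\Theta_{i+1}=-(\Theta'_j-\Theta'_{i+1})=V^{\pi'}\cdot\nu .
\]
Since $\Phi$ is continuous, the two fluxes cancel.

\emph{Step 3: coordinate faces.} Only the faces $\{\w_{\pi_j}=0\}$ with $0\le j<d$ can carry flux. Let $j\ge1$. On this face $V^\pi_{\pi_j}=(\sigma_{j+1}-\sigma_j)(s-t_j)^+$, which vanishes unless $\pi$ turns at $\pi_j$. If it does turn, flipping the corner improves $\pi$ unless the opposite corner also has weight zero. That set has codimension two. For $j=0$ we have $V^\pi_0=s\sigma_1$ on the face.

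Write $V=V^\pi$ on $\mathcal C_\pi$. We have shown that
\begin{equation}\label{e:div}
\E[V\cdot\nabla\Phi]-\E\Bigl[\Phi\sum_{j=1}^d\sigma_j\ind\{t_j<s\}\Bigr]-\E[\Phi\,\Theta_d]
=-s\,\E[\sigma_1\varphi(G_{0,u}-G_{a,u}-\w_0)].
\end{equation}

\emph{Step 4: the limit.} Let $\pi_K$ be the first vertex of the geodesic $\pi$ that lies on the geodesic from $a$ to $u$. The two geodesics agree from there on. By planarity $\pi$ reaches $\pi_K$ from the left, so $\sigma_K=1$. Therefore
\[
V\cdot\nabla\Phi=\varphi'(G_{0,u}-G_{a,u})\sum_{j<K}V_{\pi_j}=\varphi'(G_{0,u}-G_{a,u})\,(s-t_K)^+ .
\]
As $N\to\infty$, the two geodesics converge to $\gamma$ and $\gamma^a$, so $t_K=T_a$ eventually. The sum in \eqref{e:div} is bounded by $N_s$ and converges to $X_s$. Also $\Theta_d=0$ once $d>N_s$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:id}]
Taking $\varphi=1$ gives $\E X_s=s\,\E\sigma_1=(\mu-\rho)s$. By truncation, Lemma \ref{l:ibp} also holds for $\varphi(b)=b$. Now $B_{0,a}-\w_0=(I-J)^++B_{e_1,a}$. By Proposition \ref{p:buse}, the last term is independent of $(I,J)$. Since $\sigma_1=-1$ when $I>J$,
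\[
\E[\sigma_1(B_{0,a}-\w_0)]=-\frac\rho\mu+(\mu-\rho)\Bigl(m(a)-\frac1\mu\Bigr)=(\mu-\rho)m(a)-1 .
\]
Thus $\E(s-T_a)^+=\Cov(B_{0,a},X_s)+s$.
\end{proof}

\subsection{The variance of the geodesic}
Let $\widetilde\P$ be the probability measure with density $\mu I$ with respect to $\P$.

\begin{lemma}\label{l:var}
For $n\ge1$ we have $\widetilde\E[D_n-D_{n-1}]=\beta$ and
\begin{equation}\label{e:var}
\widetilde\E[(D_n-\beta n)^2]=n(\beta+\beta^2)+2\beta\sum_{i=1}^n\Cov(\rho J-\mu I,D_i).
\end{equation}
As $n\to\infty$, the left side is asymptotic to $4\M\chi^{8/3}\rho^{-4}(n/\rho^2)^{4/3}$.
\end{lemma}

\begin{proof}
Regard $B_{0,(j,n)}$ as a function of the independent weights of the stationary model. By Lemma \ref{l:dual} with $k=0$, its derivative in $I$ is $\ind\{D_n<j\}$. For $n\ge1$ its derivative in $J$ is $\ind\{D_n\ge j\}$. For Lipschitz $F$ we have $\Cov(I,F)=\mu^{-1}\E[I\,\partial_IF]$, and likewise for $J$.

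Let $\Psi(w)=\Var B_{0,w}$. Then $\Psi(w-e_1)=\Var(B_{0,w}-I)$ and $\Psi(w-e_2)=\Var(B_{0,w}-J)$. Therefore
\begin{align}
\Psi(j,n)-\Psi(j-1,n)&=\mu^{-2}\bigl(2\widetilde\P(D_n<j)-1\bigr), && j\ge1,\ n\ge0,\label{e:hor}\\
\Psi(j,n)-\Psi(j,n-1)&=\rho^{-2}\bigl(2\E[\rho J\,\ind\{D_n\ge j\}]-1\bigr), && j\ge0,\ n\ge1.\notag
\end{align}
Computing the mixed difference of $\Psi$ from each line gives
\[
\widetilde\P(D_{n-1}<j\le D_n)=\beta\,\E[\rho J\,\ind\{D_n=j-1\}],\qquad j,n\ge1 .
\]
Summing over $j$ gives the first claim, so $\widetilde\E D_n=\beta n$. Summing against $2j-1$ gives
\[
\widetilde\E[D_n^2-D_{n-1}^2]=\beta\bigl(2\E[\rho JD_n]+1\bigr).
\]
Since $\E[\rho JD_n]=\beta n+\Cov(\rho J-\mu I,D_n)$, this proves \eqref{e:var}.

Let $N=n/\rho^2$ and $h_n=2\chi^{4/3}\rho^{-2}N^{2/3}$. Consider the linearly interpolated function
\[
\tau\mapsto\chi^{2/3}N^{-2/3}\,\Psi(\beta n+\tau h_n,n).
\]
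By \eqref{e:hor} it is convex, with slopes $4\widetilde\P(D_n<j)-2$. By \eqref{e:BR} it converges to $\mathsf v$, so its slopes converge to $\mathsf v'$. Hence under $\widetilde\P$ the variable $(D_n-\beta n)/h_n$ converges in law to the density $\frac14\mathsf v''$. Its third absolute moment is bounded, by \eqref{e:mom} and the Cauchy--Schwarz inequality. So its second moment tends to $\M$.
\end{proof}

\subsection{Approximate linearity of the covariance}

\begin{lemma}\label{l:lip}
Let $Y$ be $X_s$ or $D_n$. Then $\|Y\circ\theta_{e_i}-Y\|_1\le C$ for $i=1,2$, uniformly in $s$ and $n$.
\end{lemma}

\begin{proof}
Each difference has mean zero, so it suffices to bound its positive part or its negative part.

Since geodesics are ordered, $D_{n-1}\circ\theta_{e_2}\le D_n\le1+D_n\circ\theta_{e_1}$. Moreover $I\ge\w_0$ and $\w_0$ is independent of $\gamma$. So by Lemma \ref{l:var},
\[
\E[D_n-D_{n-1}]\le\E[I(D_n-D_{n-1})]=\beta/\mu .
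\]
This settles the case $Y=D_n$.

For $X_s$ we treat $e_1$; the case of $e_2$ is its mirror image. Write $X'_t=X_t\circ\theta_{e_1}$. We claim that $X_s\le1+X'_{(s-I)^+}$. If $s<I$, then $\gamma$ has taken no $e_1$ step and the claim is clear. Suppose $s\ge I$. The position of $\gamma$ at time $s$ and the position of $\gamma^{e_1}$ at time $s-I$ are both maximal elements of $\{w:B_{0,w}\le s\}$. They are thus equal or incomparable. The second cannot lie strictly up and to the left of the first, for then the geodesics would have met and the two points would be comparable. This proves the claim.

The sets $\{w\ge0:B_{0,w}\le t\}$ form a Markov growth process in which each site is added at rate at most one. The path $\gamma(t)$ steps when one of the two forward neighbors of its position is added. So its steps occur at rate at most two. Hence the number $\nu_j$ of steps of $\gamma^{e_1}$ during $(s-j-1,s-j]$ satisfies $\|\nu_j\|_2\le C$, and
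\[
\E(X_s-X'_s)^+\le1+\sum_{j\ge0}\E[\nu_j\ind\{I>j\}]\le1+C\sum_{j\ge0}e^{-\mu j/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:lin}
Let $Y$ be a function of $\w$ such that $\Var Y\le S^2$, where $S\ge1$, and $\|Y\circ\theta_{e_i}-Y\|_1\le K$ for $i=1,2$. Put $c(w)=\Cov(B_{0,w},Y)$. Then, with $C=C(\rho,K)$,
\begin{gather}
|c(w)-w_1c(e_1)-w_2c(e_2)|\le CS^{1/4}|w|^{5/4},\qquad w\in\Z^2,\label{e:lin}\\
|c(e_i)|\le CS^{1/2},\qquad|\mu^2c(e_1)+\rho^2c(e_2)|\le CS^{5/11}.\label{e:lin2}
\end{gather}
\end{lemma}

\begin{proof}
The difference $Y-Y\circ\theta_w$ has $L^1$ norm at most $K|w|$ and $L^2$ norm at most $2S$. By interpolation its $L^{8/7}$ norm is at most $C|w|^{3/4}S^{1/4}$. Translation invariance, H\"older's inequality and \eqref{e:B} give
\[
|c(w+w')-c(w)-c(w')|=|\Cov(B_{w,w+w'},\,Y-Y\circ\theta_w)|\le C|w'|^{1/2}|w|^{3/4}S^{1/4}.
\]
This yields \eqref{e:lin} for $|w|\le1$. If $|w|\ge2$, write $w=w'+w''$ with $|w'|+|w''|=|w|$ and both norms at most $\frac23|w|$. Then $|w'|^{5/4}+|w''|^{5/4}\le(\frac23)^{1/4}|w|^{5/4}$, and \eqref{e:lin} follows by induction on $|w|$.

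Take $w=je_i$ in \eqref{e:lin} and use \eqref{e:B}. This gives $|c(e_i)|\le C(Sj^{-1/2}+S^{1/4}j^{1/4})$, and we choose $j=\lceil S\rceil$. In the same way, $w=v_j$ gives
\[
|\mu^2c(e_1)+\rho^2c(e_2)|\le C(Sj^{-2/3}+S^{1/4}j^{1/4}+S^{1/2}j^{-1}),
\]
and we choose $j=\lceil S^{9/11}\rceil$.
\end{proof}

The next proposition is the main step toward Theorem \ref{t:slow}. Define $\kappa(s)=\rho^{-2}\E[T_{e_1}\wedge s]$.

\begin{proposition}\label{p:cov}
For $s\ge\rho^{-2}$ and $w\in\Z^2$,
\begin{equation}\label{e:cov}
\Cov(B_{0,w},X_s)=-\ell(w)\kappa(s)+O\bigl(|w|s^{10/33}+|w|^{5/4}s^{1/6}\bigr).
\end{equation}
Moreover, $\kappa(s)\sim\frac83\M\chi^{-4/3}s^{1/3}$ as $s\to\infty$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l:lip} and \ref{l:reg}, Lemma \ref{l:lin} applies to $Y=X_s$ with $S=Cs^{2/3}$. Theorem \ref{t:id} gives $c(e_1)=-\rho^2\kappa(s)$. Then \eqref{e:lin2} gives $c(e_2)=\mu^2\kappa(s)+O(s^{10/33})$, and \eqref{e:lin} gives \eqref{e:cov}.

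Now let $s=n/\rho^2$. By the same two lemmas, Lemma \ref{l:lin} applies to $Y=D_n-\frac\mu\rho X_s$ with $S=Cs^{3/5}$. So this variable has covariance $O(s^{3/10})$ with $I$ and with $J$. Since $\frac3{10}<\frac{10}{33}$,
\[
\Cov(\rho J-\mu I,D_n)=\frac\mu\rho(\rho\mu^2+\mu\rho^2)\kappa(s)+O(s^{10/33})=\mu^2\kappa(s)+O(s^{10/33}).
\]
Substitute this in \eqref{e:var}. As $\kappa$ is nondecreasing and $\kappa(s)\le s/\rho^2$, the right side of \eqref{e:var} equals $2\mu^4\int_0^s\kappa(t)\,dt+o(s^{4/3})$. By Lemma \ref{l:var},
\[
\int_0^s\kappa(t)\,dt\sim2\M\chi^{-4/3}s^{4/3}.
\]
The monotone density theorem allows us to differentiate this relation.
\end{proof}

\section{Moderate deviation estimates}\label{s:md}

In this section $k=k_N$ is as in Theorem \ref{t:fast}.

\subsection{Scaling and tilting}
Put
\[
\eps=\frac{(\rho^2+\mu^2)k}{4\chi N}\to0,\qquad H=\frac{\eps^2N}{\chi},\qquad\Lambda=\eps H=\frac{r^3}8\to\infty,\qquad n=\lfloor\rho^2N\rfloor .
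\]
The rate to be proved is $\frac2{27}r^3=\frac{16}{27}\Lambda$. We call an event \emph{negligible} if, for every $K$, its probability is at most $e^{-K\Lambda}$ for large $N$.

Give a vertex $x$ the coordinate $\ell(x-\frac k2(e_1+e_2))/(2\chi\eps N)$. Let $x(u)$ be the vertex on the nonnegative axes whose coordinate is nearest to $u$. Let $q(u)$ be the analogous vertex of row $n$. Thus $x(1)=ke_1$ and $x(-1)=ke_2$. Below, $u,u',\alpha$ range over bounded sets, and all $o(1)$ terms are deterministic and uniform on these sets.

For $w=q(u')-x(u)+O(1)$, Taylor expansion gives
\begin{equation}\label{e:taylor}
\begin{aligned}
m_{\rho+\eps\alpha}(w)&=m(w)+H\bigl(\alpha^2+2\alpha(u'-u)+o(1)\bigr),\\
g(w)&=m(w)-H\bigl((u-u')^2+o(1)\bigr).
\end{aligned}
\end{equation}
Define the centered passage times
\[
L(u,u')=H^{-1}\bigl(G_{x(u),q(u')}-m(q(u')-x(u))\bigr)+(u-u')^2 .
\]
Since $\eps N^{1/3}=(\chi\Lambda)^{1/3}$, the bound \eqref{e:LR} implies $\E e^{-K\Lambda L(u,u')}\le e^{o(\Lambda)}$ for each fixed $K>0$. By Jensen's and Markov's inequalities, for every $\delta>0$ and every finite measure $\nu$ with bounded support,
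\begin{equation}\label{e:low}
\Bigl\{\int L\,d\nu<-\delta\Bigr\}\quad\text{is negligible.}
\end{equation}

Let $W(u)$ be the sum of the centered Busemann increments along a row or along the axes, divided by $H$ and indexed by the coordinate $u$. An edge $e$ contributes variance $|\ell(e)|/\chi^2$ to the sum. So for bounded, piecewise continuous $\vartheta$ with compact support,
\begin{equation}\label{e:rw}
\E\exp\Bigl\{\Lambda\int\vartheta\,dW\Bigr\}=\exp\Bigl\{\Lambda\Bigl(\int\vartheta^2du+o(1)\Bigr)\Bigr\}.
\end{equation}

\begin{lemma}\label{l:tilt}
Fix $y\in\R$ and a nondecreasing function $u(\cdot)$ from a compact interval $A$ into $[-1,1]$. On an enlarged probability space there is a process $\widehat L(u)$, $|u|\le1$, with the following properties.
\begin{enumerate}
\item[\rm(a)] $\widehat L(u)\ge L(u,y)-o(1)$. Also, for $0<\eta<1$,
\[
\E[\widehat L(u)\mid\w]\ge\max_{y-\eta\le u'\le y}L(u,u')-C\eta-o(1).
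\]
\item[\rm(b)] There is a probability measure $Q$ with
\[
\frac{dQ}{d\P}=\exp\Bigl\{\Lambda\int_A\bigl[\widehat L(u(\alpha))-(\alpha-u(\alpha)+y)^2\bigr]d\alpha+o(\Lambda)\Bigr\}.
\]
\end{enumerate}
The constant $C$ depends only on $\rho$ and on bounds for $y$ and $A$.
\end{lemma}

\begin{proof}
Let $\hat q=q(y)+e_1+e_2$ and $[\lambda_+,\lambda_-]=\rho+\eps A$. Let $\widehat G$ be the model of Lemma \ref{l:rains} with the reflected bulk weights $\w_{\hat q-p}$, $p\in\Z^2_{>0}$, and new independent boundary weights. Put
\[
\widehat L(u)=H^{-1}\bigl(\widehat G(\hat q-x(u))-m(\hat q-x(u))\bigr)+(u-y)^2 .
\]
Apply Lemma \ref{l:rains} with $p(\rho+\eps\alpha)=\hat q-x(u(\alpha))$. Together with \eqref{e:taylor} this gives (b).

For $j\ge0$, the value $\widehat G(\hat q-x)$ is at least $G_{x,q(y)-je_1}$ plus $j+1$ horizontal boundary weights. These are nonnegative and have mean $\mu^{-1}+O(\eps)$. In (a) only $j\le C\eta\eps N+1$ occurs, so both inequalities follow.
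\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{p:up}
The probability that $\gamma^{ke_1}$ and $\gamma^{ke_2}$ have the same last vertex in row $n$ is at most $\exp\{-(\frac{16}{27}+o(1))\Lambda\}$.
\end{proposition}

\begin{proof}
Call the common vertex $q(u^*)$. By \eqref{e:exit} we can fix $K$ so that $|u^*|>K$ has probability at most $e^{-\Lambda}$ for large $N$. Cover $[-K,K]$ by finitely many intervals $[y-\eta,y]$ with $\eta$ small. We bound the probability that $u^*$ lies in one given interval. The constants below do not depend on $\eta$.

Let $b_\pm=(1\mp y)/3$. Call both signs \emph{active} if $|y|\le\frac12$, only $+$ if $y<-\frac12$, and only $-$ if $y>\frac12$. Sums over $\pm$ run over the active signs. In all three cases
\begin{equation}\label{e:b}
8\sum b_\pm^3\ge\tfrac{16}{27}.
\end{equation}
Define
\[
W(u')=H^{-1}\bigl(B_{q(u')+e_2,\,q(y)+e_2}-m(q(y)-q(u'))\bigr),\qquad L^*(u)=\max_{y-\eta\le u'\le y}L(u,u').
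\]
The walk $W$ depends only on rows above $n$, so it is independent of $L$.

By Proposition \ref{p:buse}, the last vertex of $\gamma^x$ in row $n$ maximizes $G_{x,q}+B_{q+e_2,\,q(y)+e_2}$ over $q$ in that row. So for each sign, $u^*$ maximizes $L(\pm1,u')-(u'\mp1)^2+W(u')$ up to $o(1)$. Hence, on our event and for large $N$,
\[
L^*(\pm1)\ge9b_\pm^2-(u'\mp1)^2+L(\pm1,u')+W(u')-W(u^*)-C\eta .
\]
Integrate this over $u'$ in $U_+=[y+b_+,1]$ or $U_-=[-1,y-b_-]$. These intervals have length $2b_\pm$. By \eqref{e:low}, the integral of $L(\pm1,u')$ is at least $-\eta$ outside a negligible event. By \eqref{e:rw} and Doob's inequality, $\max_{[y-\eta,y]}W\le\eta^{1/3}$ outside an event of probability $\exp\{-(\frac14\eta^{-1/3}-o(1))\Lambda\}$. This is below $e^{-\Lambda}$ for small $\eta$. Off these events,
\begin{equation}\label{e:side}
2b_\pm L^*(\pm1)-\int_{U_\pm}W\,du'\ \ge\ \bigl(18-\tfrac83\bigr)b_\pm^3-C\eta^{1/3}.
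\end{equation}

For each active sign, set $u(\alpha)=\pm1$ when $2b_\pm\le\pm\alpha\le4b_\pm$. If both signs are active, also set $u(\alpha)=y+\alpha$ for $-2b_-<\alpha<2b_+$. This defines a nondecreasing function on an interval $A$. Since $L^*(u)\ge L(u,y)$, the integral of $L^*(u(\alpha))$ over the middle range is at least $-\eta$ outside a negligible event. So \eqref{e:side} gives
\begin{equation}\label{e:event}
\int_AL^*(u(\alpha))\,d\alpha-\sum\int_{U_\pm}W\,du'\ \ge\ \tfrac{46}3\sum b_\pm^3-C\eta^{1/3}.
\end{equation}

We have $\int_A(\alpha-u(\alpha)+y)^2d\alpha=\frac23\sum b_\pm^3$. Lemma \ref{l:tilt} and the conditional Jensen inequality therefore give
\[
\E\exp\Bigl\{\Lambda\int_AL^*(u(\alpha))\,d\alpha\Bigr\}\le\exp\Bigl\{\Lambda\Bigl(\tfrac23\sum b_\pm^3+C\eta+o(1)\Bigr)\Bigr\}.
\]
Next, $\int_{U_+}W\,du'=\int_y^1\vartheta\,dW$ with $\vartheta(t)=2b_+\wedge(1-t)$, and $\int_y^1\vartheta^2=\frac{20}3b_+^3$. The same computation applies to $U_-$, on the other side of $y$. By \eqref{e:rw},
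\[
\E\exp\Bigl\{-\Lambda\sum\int_{U_\pm}W\,du'\Bigr\}=\exp\Bigl\{\Lambda\Bigl(\tfrac{20}3\sum b_\pm^3+o(1)\Bigr)\Bigr\}.
\]
By independence and Markov's inequality, \eqref{e:event} has probability at most
\[
\exp\Bigl\{-\Lambda\Bigl(8\sum b_\pm^3-C\eta^{1/3}-o(1)\Bigr)\Bigr\}.
\]
Use \eqref{e:b}, sum over the intervals, and let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{p:down}
Fix $0<\eta<1$. With probability at least $\exp\{-(\frac{16}{27}+C\eta+o(1))\Lambda\}$, no maximizing path of the stationary model that ends at a vertex $(j,n)$, $j\ge1$, leaves the axes at a point $x(u)$ with $|u|\le1-\eta$.
\end{proposition}

\begin{proof}
In this proof $L$ is defined with the weights $\check\w$, and with the starting point $x(u)$ replaced by the adjacent bulk vertex $x(u)\vee(1,1)$. None of the preceding estimates is affected. Let $\delta=\eta^2/6$ and $\phi(u)=((|u|-\frac23)^+)^2$. Note that $\phi(\pm1)=\frac19$.

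\emph{Step 1: the bulk.} Define
\[
E_0=\{L(1,0)\ge\tfrac19,\ L(-1,0)\ge\tfrac19\},\qquad E_1=E_0\cap\{L(u,0)\le\phi(u)+3\delta\text{ for all }|u|\le1\}.
\]
The Harris inequality and Lemma \ref{l:one} give $\P(E_0)\ge\exp\{-(\frac8{81}+o(1))\Lambda\}$. We show that $E_1$ obeys the same bound.

Apply Lemma \ref{l:tilt} with $y=0$ and $A=[-\frac43,\frac43]$. Take $u(\alpha)=\alpha$ for $|\alpha|<\frac23$ and $u(\alpha)=\operatorname{sgn}\alpha$ otherwise. Then
\[
\Lambda^{-1}\log\frac{dQ}{d\P}=\tfrac23\widehat L(1)+\tfrac23\widehat L(-1)+\int_{-2/3}^{2/3}\widehat L(u)\,du-\tfrac4{81}+o(1).
\]
Fix $\delta'>0$. On $E_0$, outside a negligible event, this is at least $\frac8{81}-\delta'$, by \eqref{e:low} and Lemma \ref{l:tilt}(a). If also $\widehat L(1)>\frac19+\delta$, it is at least $\frac8{81}+\frac23\delta-\delta'$.

By Lemma \ref{l:rains}, under $Q$ the increments of $\widehat G$ along the reflected axes are independent. At coordinate $u$ they are those of the stationary model with parameter $\rho+\eps(\alpha(u)+o(1))$, where $\alpha(u)=(u\wedge\frac23)\vee(-\frac23)$. With parameter $\rho+\eps\alpha$, the mean increment across an edge $e$ exceeds $m(e)$ by $\eps\alpha\,\ell(e)/\chi^2+O(\eps^2)$. So $\widehat L$ has drift $2u-2\alpha(u)+o(1)=\phi'(u)+o(1)$ under $Q$. The exponential Doob inequality gives
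\[
Q\Bigl\{\sup_{|u|\le1}\bigl|\widehat L(u)-\widehat L(1)-\phi(u)+\tfrac19\bigr|>\delta\Bigr\}\le e^{-c\delta^2\Lambda}
\]
for large $N$. On $E_0\setminus E_1$, either this event occurs or $\widehat L(1)>\frac19+\delta$. Up to a negligible event, therefore,
\[
\P(E_0\setminus E_1)\le e^{-(8/81-\delta')\Lambda}\bigl(e^{-c\delta^2\Lambda}+e^{-2\delta\Lambda/3}\bigr).
\]
For small $\delta'$ this is $o(\P(E_0))$. Hence $\P(E_1)\ge\exp\{-(\frac8{81}+o(1))\Lambda\}$.

\emph{Step 2: the boundary.} Let $W(u)=H^{-1}(B_{0,x(u)}-m(x(u)))$ and $f(u)=u^2-\phi(u)+\eta|u|$. Define
\[
E_2=\Bigl\{\sup_{|u|\le1}|W(u)-W(0)-f(u)|<\delta\Bigr\}.
\]
This event is independent of $\check\w$. Cram\'er's change of measure with $\vartheta=f'/2$ in \eqref{e:rw} gives
\[
\Lambda^{-1}\log\P(E_2)\ge-\tfrac14\int_{-1}^1f'(u)^2du-o(1)\ge-\tfrac{40}{81}-C\eta-o(1).
\]
Since $\frac8{81}+\frac{40}{81}=\frac{16}{27}$, the event $E_1\cap E_2$ has the required probability.

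\emph{Step 3: the exit points.} Let $h_u(q)$ be the largest weight of a path of the stationary model from $0$ to $q$ that leaves the axes at $x(u)$. Then
\[
H^{-1}\bigl(h_u(q(0))-m(q(0))\bigr)=W(u)-u^2+L(u,0)+o(1).
\]
On $E_1\cap E_2$, the right side is at least $W(0)+\eta-\delta+o(1)$ for $u=\pm1$. For $|u|\le1-\eta$ it is at most $W(0)+\eta-\eta^2+4\delta+o(1)$. So for large $N$ we have $h_{\pm1}(q(0))>h_u(q(0))$ whenever $|u|\le1-\eta$.

Fix such a $u$. Let $q$ be a vertex of row $n$, weakly to the left of $q(0)$, that can be reached from $x(u)$. The bulk paths from $x(-1)$ to $q(0)$ and from $x(u)$ to $q$ must meet. Exchanging their tails gives
\[
h_{-1}(q)-h_u(q)\ge h_{-1}(q(0))-h_u(q(0))>0 .
\]
For $q$ to the right of $q(0)$, the same argument gives $h_1(q)>h_u(q)$. In neither case is $x(u)$ the exit point.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Corollary \ref{c:tail}]
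For the points $a$ considered, $\ell(a)\ge c|a|$. So Theorem \ref{t:id} and Proposition \ref{p:cov} give, for each fixed $t>0$,
\[
\E[T_a\wedge ts]\sim\tfrac83\M\chi^{-4/3}\ell(a)(ts)^{1/3}.
\]
For $0<\eta<1$,
\[
\E[T_a\wedge(1+\eta)s]-\E[T_a\wedge s]\le\eta s\,\P(T_a>s)\le\E[T_a\wedge s]-\E[T_a\wedge(1-\eta)s].
\]
Divide by $\eta\,\ell(a)s^{1/3}$, and let $s\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slow}]
Let $a=ke_1-ke_2$ and $T=T_a\circ\theta_{ke_2}$. This is the time at which $\gamma^{ke_2}$ reaches $z(ke_1,ke_2)$. Fix $0<\eta<1$. By Lemma \ref{l:reg}, outside an event of probability $O(N^{-1})$ the path $\gamma^{ke_2}$ is inside $\lzb0,v_N\rzb$ at time $(1-\eta)N$ and outside it at time $(1+\eta)N$. Hence
\begin{equation}\label{e:rect}
\begin{aligned}
\P\{T>(1+\eta)N\}-O(N^{-1})&\le\P\{z(ke_1,ke_2)\notin\lzb0,v_N\rzb\}\\
&\le\P\{T>(1-\eta)N\}+O(N^{-1}).
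\end{aligned}
\end{equation}
By Corollary \ref{c:tail}, $\P\{T>(1\pm\eta)N\}\sim\frac{16}9\M r(1\pm\eta)^{-2/3}$. Since $N^{-1}=o(r)$, letting $\eta\to0$ proves the theorem.
\end{proof}

\begin{remark}\label{r:log}
Theorem \ref{t:id} and Lemma \ref{l:lin} give $s\,\P(T_a>s)\le C|a|s^{1/3}$ for $|a|\le s^{2/3}$. By \eqref{e:rect}, the probability of slow coalescence is then at most $CkN^{-2/3}$. This argument does not use Section \ref{s:int}. So the logarithm in \cite[Theorem 2.2]{SS} can be removed with the stationary model alone.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:fast}]
Geodesics that coalesce in $\lzb0,v_N\rzb$ have the same last vertex in row $\lfloor\rho^2N\rfloor$. The upper bound is therefore Proposition \ref{p:up}.

For the lower bound, fix a small $\eta>0$. Apply Proposition \ref{p:down} with $N'=\lfloor(1-\eta)N\rfloor$ and $k'=\lceil(1+C_1\eta)k\rceil$ in place of $N$ and $k$. Choose $C_1=C_1(\rho)$ so that, in the coordinates defined by $(N',k')$, all vertices of the axes within distance $k$ of the origin have $|u|\le1-\eta$. The new value of $\Lambda$ is at most $(1+C\eta)\Lambda$.

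Let $n'=\lfloor\rho^2N'\rfloor$. With probability at least $\exp\{-(\frac{16}{27}+C\eta+o(1))\Lambda\}$, we have $|Z(j,n')|>k$ for all $j\ge1$. By Lemma \ref{l:dual}, $\gamma^{ke_1}$ and $\gamma^{ke_2}$ then enter row $n'$ at the same vertex. By \eqref{e:exit}, the vertex at which $\gamma^{ke_1}$ enters this row lies in $\lzb0,v_N\rzb$, outside an event of probability $Ce^{-c\eta^3N}$. That event is negligible because $\Lambda=o(N)$. Let $\eta\to0$ and recall that $\Lambda=r^3/8$.
\end{proof}

\appendix
\section{Appendix}

The first lemma compares the two parametrizations of a geodesic, by weight and by row.

\begin{lemma}\label{l:reg}
Let $s\ge\rho^{-2}$, $n=\lfloor\rho^2s\rfloor$ and $p<\infty$. Then
\[
\bigl\|\,|\gamma(s)-s\xi|\,\bigr\|_p\le C_ps^{2/3},\qquad\Bigl\|X_s-(\mu-\rho)s-\frac\rho\mu(D_n-\beta n)\Bigr\|_p\le C_ps^{3/5}.
\]
\end{lemma}

\begin{proof}
We may take $s$ large. Let $\delta=1/20$. We use \eqref{e:B}, \eqref{e:mom} and \eqref{e:Ns}, Markov's inequality with high moments, and a union bound. Outside an event whose probability decays faster than any power of $s$, we have $N_s\le6s$ and
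\[
|B_{0,x}-m(x)|\le s^{1/2+\delta},\qquad\w_x\le s^\delta,\qquad|D_j\circ\theta_x-\beta j|\le s^\delta j^{2/3}
\]
for all lattice points $x\in[0,7s]^2$ and all $1\le j\le8s$.

Assume these bounds and put $w=\gamma(s)$. Since $B_{0,w}\le s<B_{0,w}+\w_w$, we have $|m(w)-s|\le2s^{1/2+\delta}$. Let $x\le x'$ be vertices of $\gamma$ in $[0,7s]^2$, and let $j=x'_2-x_2$. Then $D_j\circ\theta_x\le x_1'-x_1\le D_{j+1}\circ\theta_x$, so
\[
|\ell(x'-x)|\le Cs^\delta(1+j)^{2/3}.
\]
For the pair $0,w$ this gives $|\ell(w)|\le Cs^{2/3+\delta}$. Because $m(\xi)=1$ and $\ell(\xi)=0$, it follows that $|w_2-n|\le Cs^{2/3+\delta}$. For the pair $w,(D_n,n)$ it then gives $|\ell(w)-\rho^2(D_n-\beta n)|\le Cs^{4/9+2\delta}$.

The exceptional event is handled by \eqref{e:mom}, \eqref{e:Ns} and the Cauchy--Schwarz inequality. Thus $m(w)-s$ and $\ell(w)-\rho^2(D_n-\beta n)$ both have $L^p$ norm at most $C_ps^{3/5}$. The first claim now follows from \eqref{e:mom}. The second follows from the identity $w_1-w_2=(\mu-\rho)m(w)+\ell(w)/\chi$.
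\end{proof}

The next lemma is the identity of \cite{Rai,EJS} when $p(\cdot)$ is constant.

\begin{lemma}\label{l:rains}
Let $0<\lambda_+<\lambda_-<1$. Let $\widehat G(p)$ be the passage time from $0$ to $p$ with independent weights that are $0$ at the origin, {\rm Exp}$(1-\lambda_+)$ on the $e_1$-axis, {\rm Exp}$(\lambda_-)$ on the $e_2$-axis, and {\rm Exp}$(1)$ in the bulk. Let $p:[\lambda_+,\lambda_-]\to\Z^2_{>0}$ be a step function that moves weakly up and to the left as $\lambda$ increases. Then
\[
\exp\int_{\lambda_+}^{\lambda_-}\bigl[\widehat G(p(\lambda))-m_\lambda(p(\lambda))\bigr]d\lambda
\]
is a probability density. Under the tilted measure, the increments of $\widehat G$ along a down-right path through the values of $p$ are independent. On the part of the path between $p(\lambda+)$ and $p(\lambda-)$, the horizontal increments are {\rm Exp}$(1-\lambda)$ and the vertical ones are {\rm Exp}$(\lambda)$.
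\end{lemma}

\begin{proof}
Let $h=p(\lambda_-)\cdot e_2$. Only rows up to $h$ matter. On these rows, the law of the weights has density
\[
(\lambda_-/\lambda_+)^h\exp\{-(\lambda_--\lambda_+)\widehat G(he_2)\}
\]
with respect to the stationary model with parameter $\lambda_+$. Multiplying by $\exp\int\widehat G(p(\lambda))\,d\lambda$ gives
\[
(\lambda_-/\lambda_+)^h\exp\int\bigl[\widehat G(p(\lambda))-\widehat G(he_2)\bigr]d\lambda .
\]
Extend the down-right path horizontally so that it starts at $he_2$. The last exponent is a linear combination of the increments along this path, and these are independent in the stationary model.

Consider an edge that precedes exactly the points $p(\lambda')$ with $\lambda'<\lambda$. Its coefficient is $\lambda-\lambda_+$ if it is horizontal and $-(\lambda-\lambda_+)$ if it is vertical. The tilt changes its rate to $1-\lambda$ or $\lambda$, respectively. Its normalizing factor is
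\[
\exp\int_{\lambda_+}^\lambda\frac{d\lambda'}{1-\lambda'}\qquad\text{or}\qquad\exp\Bigl\{-\int_{\lambda_+}^\lambda\frac{d\lambda'}{\lambda'}\Bigr\}.
\]
The product of all these factors and $(\lambda_-/\lambda_+)^h$ equals $\exp\int m_\lambda(p(\lambda))\,d\lambda$.
\end{proof}

The last lemma is a known lower bound, and we include its standard superadditive proof.

\begin{lemma}\label{l:one}
In the setting of Section \ref{s:md}, for fixed $u,u'$ and $h>0$,
\[
\P\{L(u,u')\ge h\}\ge\exp\{-(\tfrac43h^{3/2}+o(1))\Lambda\}.
\]
\end{lemma}

\begin{proof}
Let $w=q(u')-x(u)$. Fix $h'>h$ and $t>0$, and put $j=\lceil\Lambda(h'/t)^{3/2}\rceil$. Place $j$ disjoint rectangles with sides $\lfloor w_1/j\rfloor$ and $\lfloor w_2/j\rfloor$ corner to corner in $\lzb x(u),q(u')\rzb$. The sides tend to infinity because $N/\Lambda=\chi\eps^{-3}$.

By Tracy--Widom convergence, the passage time across each rectangle exceeds
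\[
g(w)/j+t\bigl(N/(\chi j)\bigr)^{1/3}
\]
with probability $1-F_{\rm GUE}(t)+o(1)$. If all $j$ of these independent events occur, then $G_{x(u),q(u')}\ge g(w)+h'H$. By \eqref{e:taylor} this implies $L(u,u')\ge h$ for large $N$. Therefore
\[
\liminf_{N\to\infty}\Lambda^{-1}\log\P\{L(u,u')\ge h\}\ge(h'/t)^{3/2}\log(1-F_{\rm GUE}(t)).
\]
Let $t\to\infty$ and $h'\downarrow h$.
\end{proof}

\end{document}
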